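\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\vol}{vol}

\title{Stability of random diffeomorphisms\\ and the shape of the noise domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zmarrou and Homburg proved that stable random diffeomorphisms with bounded noise are residual, and that they are open and dense on the circle. We show that in higher dimensions the passage from residual to open and dense depends on the domain from which the noise is drawn.

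If this domain has smooth boundary, there is a $C^1$ open set of stable random diffeomorphisms on which the supports of the stationary measures vary in a locally Lipschitz way. This set is $C^2$ dense in every dimension, and $C^\infty$ dense in dimension at most three.

If the domain is a box, then in every dimension at least four there is a $C^2$ open set of random diffeomorphisms in which bifurcations are $C^\infty$ dense. In its original generality the residual statement therefore cannot be improved to an open and dense one.
\end{abstract}

\tableofcontents

\section{Introduction}

Take a map with an attracting fixed point and add a little bounded noise. Orbits fill a small domain around the fixed point, the support of a stationary measure. As the noise level is turned up this domain grows, until orbits find a way into a new region and the support explodes. Each explosion adds volume, so there are at most countably many of them. But the added volume may be very small. Can ever smaller explosions occur at a dense set of noise levels? Can they be dense in an open set of random maps?

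This paper treats the second question in the setting of Zmarrou and Homburg \cite{zmahom07}. They call a random diffeomorphism stable if its stationary densities and their supports change continuously under perturbation. They prove that stability is generic in the sense of Baire, and that it holds on an open and dense set in dimension one. Their two principal examples of noise domains are the ball and the box. We find that these two behave differently.

Several later papers study the stability of the supports. Homburg and Young \cite{homyou10} classify the supports and their codimension one bifurcations for random differential equations on surfaces. Lamb, Rasmussen and Rodrigues \cite{lamrasrod15} describe, in any dimension, the ways in which a support can change discontinuously. Closest to our positive result is the work of Kourliouros, Lamb, Rasmussen, Tey, Timperi and Turaev \cite{kou23} on additive noise from a ball. They prove smooth persistence of a support, assuming that its boundary is $C^2$ and that an associated boundary map is normally hyperbolic. They do not claim that these assumptions hold densely. We know of no earlier result on open density of stability for random diffeomorphisms in dimension two or more, and of no earlier counterexample.

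Our arguments borrow ideas from several sources. Enlarging the noise domain monotonically is a standard device in control theory \cite{colkli00}. The stability criterion of Section~\ref{sec_contracting} is a discrete relative of the criterion, in terms of Mather measures, of Ruan, Wang and Yan for contact Hamilton--Jacobi equations \cite{ruawanyan25}. The use of $C^{1,1}$ functions in Section~\ref{sec_levels} follows weak KAM theory \cite{ber07,zav10}, where Sard type arguments likewise reach dimension three \cite{fatfigrif09}. The counterexample combines Smale's DA attractor \cite{sma67} with persistent tangencies in the spirit of Newhouse \cite{new70}; compare \cite{asa08,barrai17}.

The setup and the results are given in Sections~\ref{subsec_setup} and~\ref{subsec_results}. Section~\ref{sec_minimal} reduces stability to a question on invariant sets. Section~\ref{sec_contracting} introduces an open condition that implies stability, and Section~\ref{sec_levels} shows that it is dense. Section~\ref{sec_box}, which does not depend on Sections~\ref{sec_contracting} and~\ref{sec_levels}, contains the counterexample.

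\subsection{Random diffeomorphisms}\label{subsec_setup}

Let $\M$ be a compact connected Riemannian manifold of dimension $n$. Let $\Delta\subset\R^n$ be a compact domain with piecewise smooth boundary, carrying a probability measure $\nu$ whose density is smooth on $\Delta$ and positive in its interior. A \emph{random diffeomorphism} is a smooth map $f:\M\times\Delta\to\M$ such that every $f(\cdot;\omega)$ is a diffeomorphism and every $f(x;\cdot)$ is an embedding. Smoothness includes that $f$ extends smoothly to a neighborhood of $\M\times\Delta$. The space of these maps is denoted by $R^\infty(\M)$. We consider the $C^k$ topologies on it, $1\le k\le\infty$.

Drawing $\omega$ independently according to $\nu$ at each iterate defines a Markov chain. It has finitely many ergodic stationary measures. Their supports are mutually disjoint, their densities are smooth, and every stationary measure is a convex combination of them \cite[Theorem~1.3]{zmahom07}; see also \cite{ara00}.

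\begin{definition}[\cite{zmahom07}]
A random diffeomorphism $f$ is \emph{stable} if, for each of its ergodic stationary measures $\mu$, every $\tilde f$ sufficiently close to $f$ has a stationary measure whose density is $C^0$ close to that of $\mu$ and whose support is close to that of $\mu$ in the Hausdorff metric $d_H$. Otherwise $f$ is \emph{bifurcating}.
\end{definition}

Theorem~1.7 of \cite{zmahom07} states that the stable random diffeomorphisms contain a countable intersection of open and dense subsets of $R^\infty(\M)$.

\subsection{Balls and boxes}\label{subsec_results}

Our first theorem covers noise from a ball. It makes no assumption on the dynamics, on the convexity of the sets $f(x;\Delta)$, or on the regularity of the boundaries of the supports.

\begin{theorem}\label{thm_ball}
Suppose that $\Delta$ has smooth boundary. There is a $C^1$ open set $\mathcal C\subset R^\infty(\M)$ with the following properties.
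\begin{itemize}
\item[(i)] Every $f\in\mathcal C$ is stable, even under $C^1$ small perturbations. On a $C^1$ neighborhood of $f$ the number of ergodic stationary measures is constant, and their supports $E_i$ satisfy
\[
d_H\big(E_i(f'),E_i(f'')\big)\le L\max_{x,\omega}\dist\big(f'(x;\omega),f''(x;\omega)\big)
\]
for a constant $L$.
\item[(ii)] In every dimension, $\mathcal C$ is dense in the $C^2$ topology.
\item[(iii)] If $n\le3$, then $\mathcal C$ is dense in the $C^\infty$ topology.
\end{itemize}
\end{theorem}

The proof is completed in Section~\ref{sec_levels}. For $n\le 3$ no perturbation other than a change of the noise level is needed: the levels at which bifurcations occur lie in a closed set of measure zero.

One would like to have open density for all the noise domains allowed in \cite{zmahom07}. The second theorem, proved in Section~\ref{sec_box}, shows that this is false.

\begin{theorem}\label{thm_box}
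Let $n\ge4$ and $\Delta=[0,1]^n$. There is a nonempty $C^2$ open set $\mathcal U\subset R^\infty(\T^n)$ in which the bifurcating random diffeomorphisms are $C^\infty$ dense. In particular, for no $2\le k\le\infty$ do the stable random diffeomorphisms contain a $C^k$ open and dense set.
\end{theorem}

Thus on $\T^n$, $n\geq 4$, with the $C^2$ topology, stability holds on an open and dense set for noise from a ball and does not for noise from a box. We leave two cases undecided: $C^k$ density for smooth $\partial\Delta$ when $n\ge4$ and $k\ge3$, and noise from a box when $n=2,3$.

\section{Minimal sets}\label{sec_minimal}

Write $F(x)=f(x;\Delta)$. An \emph{orbit} is a finite or infinite sequence with $x_{j+1}\in F(x_j)$. A set $Y$ is \emph{invariant} if $F(Y)\subset Y$. A \emph{minimal set} is a nonempty compact invariant set with no proper subset of that kind. Every nonempty compact invariant set contains a minimal set. Minimal sets $E$ are mutually disjoint and satisfy $F(E)=E$. They contain balls of a uniform radius, so they are finite in number.

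Each minimal set carries a stationary measure, and the support of a stationary measure is invariant. Since the ergodic stationary measures have disjoint supports, these supports are exactly the minimal sets. The next lemma shows that the densities follow the supports.

\begin{lemma}\label{lem_density}
Let $f_j\to f$ in the $C^1$ topology, and let minimal sets $E_j$ of $f_j$ converge in the Hausdorff metric to a minimal set $E$ of $f$. Then the corresponding stationary densities $\phi_j$ converge uniformly to the stationary density $\phi$ on $E$.
\end{lemma}

\pf
Let $k(x,\cdot)$ and $k_j(x,\cdot)$ be the transition densities. They are uniformly bounded. The function $k(\cdot,y)$ is supported on an embedded copy of $\Delta$ and is continuous there, and both the copy and the function vary continuously with $y$ and $f$. So $y\mapsto k(\cdot,y)\in\mathcal L^1$ is continuous, and $k_j(\cdot,y)\to k(\cdot,y)$ in $\mathcal L^1$ uniformly in $y$. The identity $\phi_j(y)=\int k_j(x,y)\phi_j(x)\,dx$ now shows that the $\phi_j$ are bounded and have uniformly convergent subsequences. Each limit is a stationary density of $f$ supported in $E$, and so equals $\phi$.
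\qed

\section{Contracting random diffeomorphisms}\label{sec_contracting}

In this section and the next, $\Delta$ has smooth boundary. Choose a smooth function $\beta$ with $\Delta=\{\beta\le0\}$ and $d\beta\ne0$ on $\partial\Delta$, equal to a positive constant outside a small neighborhood of $\Delta$. Extend $f$ to a slightly larger neighborhood. Put $c(x,y)=\beta(\omega)$ if $y=f(x;\omega)$, and let $c$ equal the constant elsewhere on $\M\times\M$. Then $c$ is smooth and
\begin{equation}\label{eq_c}
F(x)=\{y\;|\;c(x,y)\le0\}\neq\emptyset,\qquad \nabla_xc\ne0\ \text{ and }\ \nabla_yc\ne0\ \text{ where } c=0 .
\end{equation}
Using a continuous extension operator, we arrange that $c$ locally depends continuously on $f$ in the $C^1$ topologies. In this section we allow any $C^1$ function $c$ satisfying (\ref{eq_c}). Near $\{c=0\}$ define
\[
J(x,y)=\frac{|\nabla_xc(x,y)|}{|\nabla_yc(x,y)|}.
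\]
On $\{c=0\}$ this number depends only on $F$. It is the largest rate at which a displacement of $x$ moves the boundary of $F(x)$ at $y$.

Let $E_1,\dots,E_m$ be the minimal sets and put
\[
R_i=\{y\;|\;c(x,y)<0\text{ for some }x\in E_i\},\qquad E=\bigcup E_i,\quad R=\bigcup R_i,\quad K=E\setminus R .
\]
The set $R_i$ is open and dense in $E_i$. It is invariant: if $x\in R_i$ and $c(x,y)\le0$, then $c(x',y)<0$ for some $x'\in R_i$ near $x$. The set $K$ is compact and contains $\partial E$. Along an orbit in $K$ we have $c(x_j,x_{j+1})=0$. Call an orbit \emph{strict} if $c(x_j,x_{j+1})<0$ at each step.

\begin{lemma}\label{lem_reach}
Let $C_i\subset R_i$ be nonempty compact sets. For all $\tilde c$ sufficiently close to $c$, every point sufficiently close to $E_i$ is joined to every point of $C_i$ by a strict orbit of $\tilde c$, and every minimal set of $\tilde c$ meets one of the $C_i$. In particular $\tilde c$ has at most $m$ minimal sets.
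\end{lemma}

\pf
Let $O$ be the set of end points of strict orbits of $c$ starting at $x\in\M$. If $x'\in\overline O$ and $c(x',y)<0$, then $y\in O$. Hence $\overline O$ is invariant and contains some $E_i$, and then $O\supset R_i$. If $x\in E_j$, then $i=j$. A strict orbit remains strict when its end points and $c$ are slightly changed. The first two claims follow by compactness. For the last, take the $C_i$ to be points.
\qed

\begin{definition}
The function $c$ is \emph{contracting} if there is $N\geq 1$ such that $\prod_{j=0}^{N-1}J(x_j,x_{j+1})<1$ for every orbit $x_0,\dots,x_N$ in $K$. We let $\mathcal C$ be the set of random diffeomorphisms for which $c$ is contracting.
\end{definition}

Let $X$ be the compact space of orbits $(x_j)_{j\in\mathbb Z}$ in $K$, with the shift $\vartheta$. View $J=J(x_0,x_1)$ as a function on $X$.

\begin{lemma}\label{lem_ergodic}
If $\int\log J\,dP<0$ for every ergodic $\vartheta$-invariant probability measure $P$ on $X$, then $c$ is contracting.
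\end{lemma}

\pf
Otherwise there are arbitrarily long orbits in $K$ along which the product of $J$ is at least $1$. A limit of their empirical measures is an invariant measure on $X$ with $\int\log J\ge0$. One of its ergodic components has the same property.
\qed

\begin{proposition}\label{prop_open}
Let $c$ be contracting. There are $L>0$ and a $C^1$ neighborhood $\mathcal V$ of $c$ in which all functions are contracting and have $m$ minimal sets, and for $c',c''\in\mathcal V$ these satisfy
\[
d_H(E_i',E_i'')\le L\eps,\qquad\text{where }\ \eps=\sup_x d_H(F'(x),F''(x)).
\]
\end{proposition}

\pf
Write $B_r$ for open $r$-neighborhoods. Replacing $N$ by a multiple, we may assume that the products in the definition are less than $1/2$. By compactness there are $r,\gamma>0$ and $\mathcal V$ with the following property. Along every orbit $y_0,\dots,y_N$ of a function in $\mathcal V$ that lies in $B_r(K)$, the pairs $(y_j,y_{j+1})$ are near $\{c=0\}$ and
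\begin{equation}\label{eq_prod}
\prod_{j=0}^{N-1}\big(J(y_j,y_{j+1})+\gamma\big)\le\tfrac12 .
\end{equation}
We take $r$ so small that the compact sets $C_i=E_i\setminus B_r(K)\subset R_i$ are nonempty. Since $\partial E_i\subset K$, we have $B_r(E_i)\subset C_i\cup B_r(K)$. In what follows $\mathcal V$ is shrunk when necessary.

Let $c',c''\in\mathcal V$. Let $Y$ be a compact $F'$-invariant set with $C_i\subset Y\subset B_{r/2}(E_i)$, and put $D=\dist(\cdot,Y)$. If $y_1\in F''(y_0)$ and $D(y_0)$ is small, then
\begin{equation}\label{eq_step}
D(y_1)\le CD(y_0)+\eps
\end{equation}
for a uniform constant $C$. If $(y_0,y_1)$ is near $\{c=0\}$, then $C$ may be replaced by $J(y_0,y_1)+\gamma$. To see this, choose $\hat y\in F'(y_0)$ within $\eps$ of $y_1$, and let $x\in Y$ be nearest to $y_0$. If $c'(x,\hat y)\le0$, then $\hat y\in Y$. Otherwise $(y_0,y_1)$ is near $\{c=0\}$, and $c'(x,\hat y)$ is at most $D(y_0)$ times a number close to $|\nabla_xc|$. Moving $\hat y$ in the direction $-\nabla_yc$, we reach $F'(x)\subset Y$ within distance $(J+\gamma)D(y_0)$.

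Consider an orbit $y_0,\dots,y_N$ of $c''$ with $D(y_0)$ small. By (\ref{eq_step}) it stays in $B_r(E_i)$. Either it lies in $B_r(K)$ and (\ref{eq_prod}) applies, or some $y_j$ lies in $C_i$ and $D(y_j)=0$. In both cases
\begin{equation}\label{eq_contract}
D(y_N)\le\tfrac12D(y_0)+\tfrac12L\eps ,
\end{equation}
where $L$ depends only on $C$ and $N$.

First take $c'=c$ and $Y=E_i$. By (\ref{eq_step}) and (\ref{eq_contract}), orbits of $c''$ starting in $E_i$ stay within $O(\eps)$ of $E_i$. So $c''$ has a minimal set $E_i''$ within $O(\eps)$ of $E_i$. By Lemma~\ref{lem_reach} it has no other minimal sets, and $R_i''$ contains any given compact subset of $R_i$ once $c''$ is close to $c$. Hence $E_i''\to E_i$ as $c''\to c$, and $K''\subset B_r(K)$. By (\ref{eq_prod}), $c''$ is contracting.

Now take any $c'\in\mathcal V$ and $Y=E_i'$. Let $y_N$ maximize $D$ on $E_i''$. As $F''(E_i'')=E_i''$, it is the end point of an orbit $y_0,\dots,y_N$ in $E_i''$. So (\ref{eq_contract}) gives $D(y_N)\le L\eps$. Interchanging $c'$ and $c''$ finishes the proof.
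\qed

Proposition~\ref{prop_open} and Lemma~\ref{lem_density} show that $\mathcal C$ is $C^1$ open and prove Theorem~\ref{thm_ball}(i).

\section{Increasing noise levels}\label{sec_levels}

Fix $f\in R^\infty(\M)$ with its smooth function $c$. Let $\Theta_a$ be the flow of a compactly supported vector field $\xi$ on $\R^n$ with $d\beta(\xi)=1$ near $\partial\Delta$. For small $|a|$ the random diffeomorphism
\[
f_a(x;\omega)=f(x;\Theta_a(\omega))
\]
is described by the function $c-a$. Moreover $f_a\to f$ in $C^\infty$ as $a\to0$.

If $a<a'$, each minimal set of $f_{a'}$ contains one of $f_a$. So the number of minimal sets is nonincreasing in $a$, and is locally constant outside a finite set. Let $I$ be an open interval on which it is constant. On $I$ the union $E_a$ of the minimal sets increases with $a$. The function $v(a)=\vol(E_a)$ is monotone, and hence differentiable almost everywhere.

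We fix $a\in I$ and write $E,R,K,X$ for the objects belonging to $c-a$. Let $x_0,x_1,x_2$ be an orbit in $K$. The set $\{c(x_0,\cdot)<a\}$ lies in $R$. The set $\{c(\cdot,x_2)\le a\}$ is disjoint from $R$, because $R$ is invariant. Their smooth boundaries pass through $x_1$ and are therefore tangent there:
\begin{equation}\label{eq_normal}
\frac{\nabla_yc(x_0,x_1)}{|\nabla_yc(x_0,x_1)|}=-\frac{\nabla_xc(x_1,x_2)}{|\nabla_xc(x_1,x_2)|}=:\mathbf n .
\end{equation}
Because of this tangency, a small outward displacement of $E$ gains a relatively large volume.

\begin{lemma}\label{lem_lens}
There are $b,C>0$ and $0<s_0<1$ such that the following holds for small $\eps>0$. Let $x_0,x_1,x_2$ be an orbit in $K$, and let the closed ball of radius $s\le s_0$ about $x_0$ lie in $E_{a+\eps}$. Then
\begin{itemize}
\item[(a)] the ball of radius $J(x_0,x_1)s+b\eps-Cs^2$ about $x_1$ lies in $E_{a+\eps}$;
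\item[(b)] $E_{a+\eps}\setminus E_a$ contains a set of volume at least $bs^{(n+1)/2}$ within distance $C\sqrt s$ of $x_1$.
\end{itemize}
\end{lemma}

\pf
Let $x'\in E_{a+\eps}$ be the point at distance $s$ from $x_0$ in the direction $-\nabla_xc(x_0,x_1)$. Take normal coordinates $z$ at $x_1$ with last axis along $\mathbf n$. Taylor's formula gives
\[
c(x',z)\le a-|\nabla_xc|\,s+|\nabla_yc|\,z_n+C'(s^2+|z|^2).
\]
For suitable $b$ and $C$ the right hand side is at most $a+\eps$ on the ball in (a). This proves (a).

The same inequality shows that near $x_1$ the set $E_{a+\eps}$ contains $\{z_n<b's-C''|z|^2\}$, for some $b',C''>0$. The open set $\{c(\cdot,x_2)<a\}$ is disjoint from $R$, and hence from $E_a$. By (\ref{eq_normal}) it contains $\{z_n>C''|z|^2\}$ near $x_1$, if $C''$ is large. The region between these two paraboloids has height of order $s$ and radius of order $\sqrt s$. This proves (b).
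\qed

\begin{proposition}\label{prop_sard}
\begin{itemize}
\item[(a)] If $v$ is continuous at $a$, then $\int\log J\,dP\le0$ for every invariant probability measure $P$ on $X$.
\item[(b)] If $n\le3$, then $f_a\in\mathcal C$ for almost every $a\in I$.
\end{itemize}
\end{proposition}

\pf
For $(x_j)\in X$ let $w$ be the largest $s\le s_0$ such that the closed ball of radius $s$ about $x_0$ lies in $E_{a+\eps}$. Lemma~\ref{lem_lens} gives
\begin{equation}\label{eq_w}
w\ge b\eps,\qquad b\,(\max w)^{(n+1)/2}\le v(a+\eps)-v(a).
\end{equation}
Suppose that $v$ is continuous at $a$. Then $\max w\to0$ as $\eps\to0$, so for small $\eps$ we have $w\circ\vartheta\ge Jw+b\eps-Cw^2$. Take logarithms and integrate. As $\log w$ is bounded and $P$ is invariant,
\begin{equation}\label{eq_log}
0\ge\int\log J\,dP+\int\log\Big(1+\frac{b\eps/w-Cw}{J}\Big)dP .
\end{equation}
The last integrand is bounded below by $-O(\max w)$. Letting $\eps\to0$ proves (a).

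For (b), suppose that $v$ is differentiable at $a$ and that $f_a\notin\mathcal C$. By Lemma~\ref{lem_ergodic} and (a), there is an ergodic $P$ with $\int\log J\,dP=0$. Since $(n+1)/2\le2$, (\ref{eq_w}) gives $\max w=O(\sqrt\eps)$. Put $\alpha=\sqrt{b/(2C)}$. Where $w<\alpha\sqrt\eps$ we have $b\eps/w-Cw\ge b\sqrt\eps/(2\alpha)$, so the last integrand in (\ref{eq_log}) is at least $b_1\sqrt\eps$. Elsewhere it is at least $-C_1\sqrt\eps$. Here $b_1,C_1>0$ do not depend on $\eps$. Hence
\[
P\big(w\ge\alpha\sqrt\eps\big)\ge\frac{b_1}{b_1+C_1}.
\]

Assume that the distribution of $x_1$ under $P$ has no atoms. Then the mass it gives to balls of radius $O(\eps^{1/4})$ tends to zero uniformly. So there are $k_\eps\to\infty$ orbits with $w\ge\alpha\sqrt\eps$ whose points $x_1$ are more than $2C(\alpha\sqrt\eps)^{1/2}$ apart. The corresponding sets from Lemma~\ref{lem_lens}(b), with $s=\alpha\sqrt\eps$, are disjoint. This yields $v(a+\eps)-v(a)\ge k_\eps b\alpha^2\eps$, contradicting differentiability.

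So there is an atom $x$. Cutting a typical orbit at its returns to $x$ produces periodic orbits in $K$. Along each of them the sum of $\log J$ is at most $0$, by (a). By Kac's formula the mean of these sums is $0$. Hence there is a periodic orbit $(x_j)_{j\in\mathbb Z/q\mathbb Z}$ in $K$ with $\prod J(x_j,x_{j+1})=1$. By (\ref{eq_normal}), this identity allows us to choose $\mu_j>0$ with $\sum\mu_j=1$ and
\[
\mu_{j-1}\nabla_yc(x_{j-1},x_j)+\mu_j\nabla_xc(x_j,x_{j+1})=0\qquad\text{for all }j .
\]
Also $c(x_j,x_{j+1})=a$ for all $j$. Therefore $a$ is a critical value of the smooth function $\sum_j\mu_jc(x_j,x_{j+1})$ on $\M^q\times\{\sum\mu_j=1\}$. By Sard's theorem these values, for all $q$ together, form a null set.
\qed

In higher dimensions we remove the measures with $\int\log J=0$ by a further perturbation, which reduces the noise just outside $E$ and increases it just inside. We use Ilmanen's lemma \cite{fatzav10}: if $\psi_-\le\psi_+$ on $\M$, with $\psi_-$ semiconvex and $\psi_+$ semiconcave (with linear modulus), then there is a $C^{1,1}$ function $\psi$ with $\psi_-\le\psi\le\psi_+$.

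\begin{proposition}\label{prop_damping}
If $v$ is continuous at $a$, there is a $C^{1,1}$ function $\psi$ on $\M$ such that $\tilde c(x,y)=c(x,y)-a+\delta\psi(x)$ is contracting for all small $\delta>0$.
\end{proposition}

\pf
We may assume $K\ne\emptyset$. Write $U_x=\{c(x,\cdot)\le a\}$ and $V_y=\{c(\cdot,y)\le a\}$. These are compact families of domains with smooth boundary. For such a domain $A$ let $\sd_A$ be the signed distance to its boundary, negative inside. Let $\chi$ be a smooth odd nondecreasing function that is the identity near $0$ and is locally constant outside a small interval. The functions $\chi\circ\sd_{U_x}$ and $\chi\circ\sd_{V_y}$ are then bounded in $C^2$. So
\[
\psi_+=\inf_{x\in E}\chi\circ\sd_{U_x}\quad\text{is semiconcave},\qquad \psi_-=\sup_{y\notin R}\big(-\chi\circ\sd_{V_y}\big)\quad\text{is semiconvex}.
\]
For $x\in E$ and $y\notin R$, the interior of $U_x$ lies in $R$ and $V_y$ is disjoint from $R$. Hence $\sd_{U_x}+\sd_{V_y}\ge0$, and so $\psi_-\le\psi_+$. Take $\psi$ from Ilmanen's lemma.

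On $E$ we have $\psi\le\psi_+\le0$. Thus $\tilde c\le c-a$ on $E\times\M$. Next let $x\in E$ and $y\notin R$. Then $x$ is not an interior point of $V_y$, so $c(x,y)-a\ge b\,\chi(\sd_{V_y}(x))\ge0$ for a uniform $b>0$. Since $\psi\ge\psi_-$,
\[
\tilde c(x,y)\ge(b-\delta)\,\chi(\sd_{V_y}(x)).
\]
For $\delta<b$ this is nonnegative, and $\tilde c(x,y)=0$ forces $c(x,y)=a$.

It follows that for small $\delta$ each minimal set of $c-a$ is still invariant, and still minimal, for $\tilde c$. By Lemma~\ref{lem_reach} there are no new minimal sets. The sets $R$ and $K$ are unchanged, and every orbit of $\tilde c$ in $K$ is an orbit of $c-a$.

Let $(x_j)\in X$. The function $\psi$ lies between $-\chi\circ\sd_{V_{x_1}}$ and $\chi\circ\sd_{U_{x_{-1}}}$, and both vanish at $x_0$. So $\psi(x_0)=0$, and $\nabla\psi(x_0)$ is the unit vector in the direction $-\nabla_xc(x_0,x_1)$. Hence $|\nabla_x\tilde c|=|\nabla_xc|-\delta$ at $(x_0,x_1)$, while $\nabla_y\tilde c=\nabla_yc$. Thus $\tilde J<J$ on $X$. Proposition~\ref{prop_sard}(a) and Lemma~\ref{lem_ergodic} show that $\tilde c$ is contracting.
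\qed

\noindent{\sc Proof of Theorem~\ref{thm_ball}.}
Part (i) was proved in Section~\ref{sec_contracting}. Part (iii) follows from Proposition~\ref{prop_sard}(b), applied to an interval $I=(0,a_0)$.

For (ii), take a small $a\in I$ at which $v$ is continuous, and $\psi$ from Proposition~\ref{prop_damping}. There are smooth functions $\psi_j$, bounded in $C^2$, that converge to $\psi$ in $C^1$. Fix a small $\delta$. By Proposition~\ref{prop_open}, the function $c(x,y)-a+\delta\psi_j(x)$ is contracting for large $j$. It describes the random diffeomorphism
\[
(x,\omega)\mapsto f\big(x;\Theta_{a-\delta\psi_j(x)}(\omega)\big),
\]
whose $C^2$ distance to $f_a$ is $O(\delta)$, uniformly in $j$.
\qed

\section{Noise from a box}\label{sec_box}

In this section $n\ge4$ and $\Delta=[0,1]^n$. The idea of the construction is as follows. At the vertex $\omega=0$ the map has an attracting hypersurface $\Sigma$, and small noise only pushes points downward. The one way to get above $\Sigma$ is a jump, with $\omega$ near another vertex, onto a small cap. After a perturbation the tip of the cap returns, slightly above $\Sigma$, to the place from which the jump starts. This gives a periodic orbit which needs its own extra height to close up. It cannot be reached from $\Sigma$, and so it lies just outside the support. Increasing the noise must then capture it in an explosion.

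\subsection{The model}

Take $A\in SL(n-1,\mathbb Z)$ with irreducible characteristic polynomial and eigenvalues
\[
0<\lambda<1,\qquad 100<\lambda_1<\dots<\lambda_{n-2}.
\]
By Dirichlet's unit theorem, multiplication by a suitable unit of a totally real field of degree $n-1$ gives such a matrix. Note that $\lambda<10^{-4}$. On $\T^{n-1}$ we use local coordinates $x=(u,t)$, $u=(u_1,\dots,u_{n-2})$, along eigenvectors $e_1,\dots,e_{n-2},e_t$, which we declare orthonormal. Half-lines in the direction $e_t$ are dense.

Fix a small $r>0$. Let $\chi(u)\in[0,1]$ be smooth, equal to $1$ for $|u|\le r/2$, supported in $|u|<r$, with $|d\chi|\le10/r$. Choose $0<t_1<t_*\ll\lambda r$ and a smooth odd function $\tau$ with $0<\tau'\le2$ such that
\begin{itemize}
\item $\tau(t)>t$ for $0<t<t_*$, and $\tau(t)=t_*+(t-t_*)/2$ near $t_*$;
\item $\tau'(t)\le1/2$ for $t\ge t_1$, and $\tau(t)=\lambda t$ for $t\ge r/2$.
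\end{itemize}
Define a diffeomorphism $g$ of $\T^{n-1}$ by
\[
g(u,t)=\big(Au,\ (1-\chi(u))\lambda t+\chi(u)\tau(t)\big)\qquad\text{for }|u|,|t|\le r,
\]
and $g=A$ elsewhere. Its $t$-component $g_t$ satisfies $0<\partial_tg_t\le2$ and $|\partial_ug_t|\le1$.

Let $V=\{|u|<r,\ |t|<t_1\}$ and $U=\T^{n-1}\setminus\overline V$. Since $g(V)\supset\overline V$, we have $g(\overline U)\subset U$. On $U$ we have $\partial_tg_t\le1/2$. Fix a point $P=(0,t_P)$ with $t_1<t_P<\tau(t_1)$. Then $P\in U\setminus g(\overline U)$.

The point $Q=(0,t_*)$ is a hyperbolic fixed point. Its stable manifold contains the whole dense half-line $\{u=0,\ t>0\}$. Indeed, $g$ acts on this half-line by a map within $\lambda r$ of $t\mapsto\lambda t$. So every orbit on it enters $(0,r)$, where the map is $\tau$.

Put $m(x)=\|Dg(x)^{-1}\|^{-1}$, which equals $1/2$ near $Q$. Choose a smooth function $\kappa$ with
\[
0<\kappa\le\tfrac1{20},\qquad\kappa<\tfrac14m^2,\qquad\kappa=\tfrac1{20}\ \text{ near }Q .
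\]
Let $\M=\T^{n-1}\times(\R/12\mathbb Z)\cong\T^n$, with points $y=(x,h)$. We call $h$ the height and $x$ the horizontal position. Let $G_0$ be a diffeomorphism of $\M$ with
\[
G_0(x,h)=(g(x),\kappa(x)h)\qquad\text{on the band }\mathcal B=\{|h|\le4\}.
\]

Choose $\rho>0$ small, depending on $g$ and $\kappa$. In particular the $10\rho$-neighborhoods of $P$ and of $g(\overline U)$ are to be disjoint and contained in $U$. Next choose $0<\gamma\ll\rho$, and then a large number $\Lambda$. Consider the quadratic form
\[
q(u,t)=|u|^2+t^2+tu_2\ \ge\ \tfrac12(|u|^2+t^2).
\]
Let $\eta_1$ be smooth, with $\eta_1(x)=1-q((x-Q)/\gamma)$ where this is at least $-1/2$, and $-1\le\eta_1\le-1/2$ elsewhere. Let $\eta(s,x)$ be smooth, with
\[
\eta=-\Lambda s\ \text{ for }s\le1/\Lambda,\qquad \eta=\eta_1(x)-\Lambda(1-s)\ \text{ for }s\ge1-2/\Lambda,
\]
and $-7/2\le\eta\le-1/2$ in between. Take a basis $a_2,\dots,a_n$ of the hyperplane $\{t=0\}\subset\R^n$ consisting of vectors very close to $-e_h$. Take a shear $S(x,h)=(x+\gamma\zeta(h)e_1,h)$ of $\M$ with $\zeta(h)=h$ for $|h|\le5$. For small $\delta>0$ define
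\[
Z_\omega(x,h)=\big(x+\omega_1(P-Q),\ h+\eta(\omega_1,x)\big)+\delta\sum_{i\ge2}\omega_ia_i,\qquad f_0(\cdot;\omega)=S\circ Z_\omega\circ S^{-1}\circ G_0 .
\]
Each $Z_\omega$ is a diffeomorphism. The map $\omega\mapsto Z_\omega(y)$ is an embedding, since the $t$-coordinate determines $\omega_1$, and the other $\omega_i$ are then determined as well. So $f_0\in R^\infty(\M)$. It maps $\mathcal B\times\Delta$ into the interior of $\mathcal B$.

For $y\in\mathcal B$ and $\omega_1\le1/\Lambda$, the derivative $\partial f_0/\partial\omega_1$ equals $P-Q-\Lambda(e_h+\gamma e_1)$. The other derivatives $\partial f_0/\partial\omega_i$ equal $\delta\,DS\,a_i$. By the choice of $\Lambda$ and the $a_i$, they all lie in the open convex cone
\[
\Gamma=\big\{\,\xi\;\big|\;\xi_h<0,\ \ \big|\,\xi/|\xi_h|+e_h+\gamma e_1\big|<\gamma/10\,\big\}.
\]
This one-sidedness at a vertex is what distinguishes a box from a ball.

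\subsection{Perturbations of the model}

Let $\mathcal U$ be a small $C^2$ neighborhood of $f_0$. We write $o(1)$ for quantities that can be made as small as we like by shrinking $\mathcal U$, the constants of the model being fixed. For $f\in\mathcal U$ put
\[
G=f(\cdot;0),\qquad\Phi_\omega=f(\cdot;\omega)\circ G^{-1},\qquad\Phi=\Phi_{\omega^*},\quad\omega^*=(1,0,\dots,0).
\]
Let $Q_f$ be the continuation for $G$ of the fixed point $(Q,0)$. We use the stable manifold theorem and the inclination lemma as found in \cite[Chapter~6]{kathas95}.

\begin{lemma}\label{lem_unique}
For $f\in\mathcal U$, the stable manifold $W^s(Q_f)$ is dense in $\mathcal B$. There is a unique minimal set $E(f)$ in $\mathcal B$, and it contains $W^u(Q_f)$.
\end{lemma}

\pf
The map $G_0$ expands $u$ by a factor at least $100$. It preserves the $(t,h)$-planes, and in a suitable norm expands them by a factor at most $3$. So on $\mathcal B$ there is a strictly invariant cone field around the $u$-directions. Every disc of dimension $n-2$ tangent to it has an iterate containing a graph over a $u$-ball of radius $1$. The stable manifold of $(Q,0)$ contains the product of a dense half-line with $[-4,4]$. Hence the interior of a compact part of it meets all such graphs transversally.

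Both facts persist for $G$. So $W^s(Q_f)$ meets every disc in $\mathcal B$ tangent to the cone field transversally, and is dense. A minimal set in $\mathcal B$ has interior and thus contains such a disc. By the inclination lemma it contains $W^u(Q_f)$. Uniqueness follows since minimal sets are disjoint.
\qed

As $\kappa<\min\{1,m^2\}$, the torus $\{h=0\}$ is $2$-normally hyperbolic for $G_0$. By \cite[Theorem~4.1]{hirpugshu77}, $G$ has an invariant $C^2$ hypersurface $\Sigma$ that is $C^2$ close to it. It contains $W^u(Q_f)$. We measure height from $\Sigma$, which is a change of coordinates $C^2$ close to the identity. Then $\Sigma=\{h=0\}$ and
\[
G(x,h)=\big(\tilde g(x,h),\ \tilde\kappa(x,h)h\big),
\]
where $\tilde g-g$ is $o(1)$ in $C^1$ and $\tilde\kappa-\kappa$ is $o(1)$ in $C^0$.

Consider a step of an orbit in $\mathcal B$, from $y$ via $y'=G(y)$ to $y''=\Phi_\omega(y')$, and suppose that $h(y'')>0$. Since $|h(y')|\le1/5+o(1)$, the form of $\eta$ leaves two possibilities.
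\begin{itemize}
\item \emph{An ordinary step:} $\omega_1\le1/\Lambda$. Then $y''-y'\in\Gamma\cup\{0\}$. So $0<h(y'')\le h(y')$ and $h(y)>0$, and $|x(y'')-x(y')|\le2\gamma h(y')$.
\item \emph{A jump:} $\omega_1\ge1-2/\Lambda$. Then $x(y'')$ is within $O(\gamma)$ of $P$, and $y'$ lies in the convex set
\[
\Omega=\big\{(x,h)\;\big|\;|h|\le\tfrac14,\ \ q\big((x-Q)/\gamma-he_1\big)\le\tfrac32\big\}.
\]
\end{itemize}
By induction we obtain the following statement.
\begin{itemize}
\item[$(*)$] On an orbit starting at $Q_f$, a point of positive height is either reached by a jump and lies horizontally within $\rho$ of $P$, or is reached by an ordinary step and lies horizontally within $\rho$ of $g(\overline U)$.
\end{itemize}

Let $p\in\mathcal B$ lie horizontally within $\rho$ of $P$, and put $p_j=G^j(p)$. For $j\ge1$ these points lie horizontally within $\rho$ of $g(\overline U)$. Over $U$ the model contracts the planes $u=\text{const}$. By the stable manifold theorem, $p_j$ has a local stable manifold
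\[
u=w_j(t,h),\qquad|t-t(p_j)|\le5\rho,\quad|h|\le4,
\]
which $G$ maps into the next one. The functions $w_j$ are $o(1)$ close to constants in $C^2$, and depend continuously on $p$ in $C^1$. Put $v_j(y)=u-w_j(t,h)\in\R^{n-2}$. When $p$ matters we write $v^p$ for $v_0$. If $y$ is horizontally within $3\rho$ of $p_j$, the mean value theorem along the $u$-direction gives
\begin{equation}\label{eq_B}
v_{j+1}(G(y))=B\,v_j(y),\qquad B=\operatorname{diag}(\lambda_1,\dots,\lambda_{n-2})+o(1),
\end{equation}
with a matrix $B$ depending on $y$ and $j$.

The next lemma provides a persistent tangency between $\Phi(\Sigma)$ and a stable manifold. It is here that we need $n\ge4$. Write $x_*=Q+\frac\gamma2e_1$.

\begin{lemma}\label{lem_tangency}
For $f\in\mathcal U$ there are a point $z_\infty\in W^u(Q_f)$, $o(1)$ close to $(x_*,0)$, and a covector $\ell=(1,0,\dots,0)+o(1)$ on $\R^{n-2}$, such that at $p_\infty=\Phi(z_\infty)$ the tangent space of $\Phi(\Sigma)$ is the kernel of $\ell\circ Dv^{p_\infty}$. The height of $p_\infty$ is $3/4+o(1)$.
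\end{lemma}

\pf
In the model, $S^{-1}\Phi(\Sigma)$ contains the cap $h=1-q((x-P)/\gamma)$. So at the image of $(Q+\gamma Y,0)$, the hypersurface $\Phi(\Sigma)$ has conormal
\[
\xi=\gamma\big(1-\partial_1q(Y)\big)\,dh+\sum_i\partial_iq(Y)\,du_i+\partial_tq(Y)\,dt .
\]
The local unstable manifold of $(Q,0)$ is given by $Y_t=0$, $h=0$. On its two-dimensional slice $Y=Y_1e_1+Y_2e_2$ we have
\[
\big(\xi(e_h),\xi(e_t)\big)=\big(\gamma(1-2Y_1),\,Y_2\big).
\]
This map has a nondegenerate zero at $Y=e_1/2$. There $\xi=du_1$, and the image point has height $3/4$.

For $f\in\mathcal U$ take a nearby slice of $W^u(Q_f)$. Evaluate the conormal of $\Phi(\Sigma)$ at $\Phi(z)$ on the two tangent vectors of the stable manifold of $\Phi(z)$ that project to $e_h$ and $e_t$. This gives a continuous map of $z$ which is $o(1)$ close to the one above. By Brouwer degree it has a zero $z_\infty$ that is $o(1)$ close to $(x_*,0)$. A conormal annihilating the stable tangent space $\ker Dv^{p_\infty}$ has the form $\ell\circ Dv^{p_\infty}$.
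\qed

\subsection{Periodic orbits outside the support}

\begin{proposition}\label{prop_periodic}
For each $f\in\mathcal U$ there are $\tilde f$, arbitrarily $C^\infty$ close to $f$, and a periodic orbit of $\tilde f$ through a point $p\in\mathcal B$, such that $\dist(p,E(\tilde f))$ is positive and arbitrarily small.
\end{proposition}

\pf
\emph{Step 1: closing an orbit.} By Lemma~\ref{lem_unique} we can choose $p'\in W^s(Q_f)$ arbitrarily close to $p_\infty$. Apply the inclination lemma to a small $u$-disc through $p'$. For large $N$ it gives a point $p$ such that $p\to p'$ and $z=G^N(p)\to z_\infty$ as $N\to\infty$. All but a bounded number of the points $p_0,\dots,p_N$ lie so near $Q_f$ that $\tilde\kappa>1/21$ there. The height $h_*=h(z)$ therefore tends to $0$ and satisfies $h_*\ge\text{const}\cdot21^{-N}$. We take $N$ so large that
\begin{equation}\label{eq_N}
2\cdot99^{-N}<\gamma h_*/2 .
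\end{equation}

Put $\theta=\ell\circ v^p$. The points $\Phi(z)$ and $p$ are both close to $p_\infty$. By Lemma~\ref{lem_tangency}, the hyperplanes $D\Phi(z)(\ker dh)$ and $\ker d\theta(p)$ are close to each other. So there is a diffeomorphism $T$, arbitrarily $C^\infty$ close to the identity, that maps $\Phi(z)$ to $p$ and the first hyperplane to the second. For instance, cut off an affine map in a fixed chart at $p_\infty$. Let $T_s=\mathrm{id}+s(T-\mathrm{id})$ in this chart, and put
\[
\tilde f(y;\omega)=T_{\omega_1}(f(y;\omega)).
\]
Then $\tilde f\in\mathcal U$ has the same $G$, $\Sigma$ and stable manifolds as $f$. From now on $\Phi_\omega$ and all orbits refer to $\tilde f$. We have
\begin{equation}\label{eq_closed}
\Phi(z)=p,\qquad\theta(\Phi(z))=0,\qquad\partial_x(\theta\circ\Phi)(z)=0 .
\end{equation}
So $p_0,\dots,p_{N-1},p_0$ is a periodic orbit. The point $\Phi(z_\infty)=T(p_\infty)$ lies in $E(\tilde f)$ and is arbitrarily close to $p$. It remains to show that $p\notin E(\tilde f)$.

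Call a jump \emph{high} if its end point $y''$ satisfies $h(y'')>0$ and $\theta(y'')>-\gamma h_*/2$. We will show that on an orbit starting at $Q_f$ every high jump is preceded by another one.

\emph{Step 2: where high jumps start.} Let $y'\in\Omega$ and $\omega_1\ge1-2/\Lambda$. In the model, the $u_1$-coordinate of $\Phi_\omega(y')$ has derivative $\gamma\Lambda>0$ with respect to $\omega_1$, and negative derivatives with respect to the other $\omega_i$. These signs persist for $\theta\circ\Phi_\omega$. Hence $\theta(\Phi_\omega(y'))\le\theta(\Phi(y'))$.

In the model, completing the square shows that on $\Omega$
\[
u_1\big(\Phi(x,h)\big)=\gamma\Big[\tfrac54+h-q\big((x-x_*)/\gamma-he_1\big)\Big].
\]
Up to a constant, $\theta\circ\Phi$ is $o(1)$ close to this function in $C^2$. Write $Y=(x(y')-x(z))/\gamma$ and $H=h(y')-h_*$. Taylor's formula at $z$ and (\ref{eq_closed}) give
\[
\theta(\Phi(y'))/\gamma\ \le\ H-q(Y-He_1)+o(1)\big(|H|+|Y|^2\big)\ \le\ H+\tfrac14|H|-\tfrac15|Y|^2 .
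\]
Here we used $q(Y-He_1)\ge\frac14|Y|^2-\frac12H^2$ and $|H|\le\frac14+h_*$. For a high jump the right hand side exceeds $-h_*/2$. This forces
\begin{equation}\label{eq_high}
h(y')>h_*/3,\qquad|x(y')-x(z)|\le3\gamma\sqrt{h(y')+h_*}.
\end{equation}

\emph{Step 3: following the orbit backward.} Suppose that an orbit starting at $Q_f$ makes a high jump. Label it so that the jump starts at $y_{N-1}$. Put $y_N=G(y_{N-1})$, thus replacing the jump by the ordinary step with $\omega=0$. Let
\[
d_j=|x(y_j)-x(p_j)|,\qquad s_j=h(y_j)+h(p_j)\le8 .
\]
We claim that for $j=N,\dots,0$ the orbit has a point $y_j$, and that
\begin{equation}\label{eq_parabola}
h(y_j)>0,\qquad d_j\le\rho\sqrt{s_j}\le3\rho .
\end{equation}
For $j=N$ this follows from (\ref{eq_high}). Assume it for an index $j+1\ge1$. Then $y_{j+1}$ is not the initial point $Q_f$, and it lies horizontally within $4\rho$ of $g(\overline U)$. By $(*)$ it is reached by an ordinary step, so $h(y_j)>0$. The bound on the horizontal displacement in an ordinary step, and $\partial_h\tilde g=o(1)$, give
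\[
\big|\tilde g(x(y_j),0)-\tilde g(x(p_j),0)\big|\le\rho\sqrt{s_{j+1}}+2\gamma s_j .
\]
In particular $d_j=O(\rho)$. Write $m=m(x(p_j))$. As $\rho$ is small and $\kappa<m^2/4$, we get $s_{j+1}\le m^2s_j/4$ and
\[
d_j\le\frac3{2m}\Big(\rho\sqrt{s_{j+1}}+2\gamma s_j\Big)\le\frac34\rho\sqrt{s_j}+\frac{3\gamma}m s_j\le\rho\sqrt{s_j},
\]
because $\gamma\ll\rho$. This proves (\ref{eq_parabola}), and shows that the steps from $y_0$ to $y_N$ are ordinary. The point $y_0$ has positive height and lies horizontally within $4\rho$ of $P$. By $(*)$ it is reached by a jump.

\emph{Step 4: the earlier jump is high.} Consider the convex cone
\[
\mathcal K=\{v\in\R^{n-2}\;|\;v_1\ge|(v_2,\dots,v_{n-2})|\}.
\]
The differential of $v_{j+1}$ is $du+o(1)$, so it maps $\Gamma$ into $-\mathcal K$. Together with (\ref{eq_B}) this gives
\[
v_j(y_j)=B_j^{-1}\big(v_{j+1}(y_{j+1})+k_j\big),\qquad k_j\in\mathcal K .
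\]
Since $\lambda_1$ is strictly the smallest of the $\lambda_i$, we have $B_j^{-1}\mathcal K\subset\mathcal K$. Also $\|B_j^{-1}\|\le1/99$. Hence
\[
\dist(v_j(y_j),\mathcal K)\le\tfrac1{99}\dist(v_{j+1}(y_{j+1}),\mathcal K).
\]
As $|v_N(y_N)|\le1$, it follows that $\dist(v_0(y_0),\mathcal K)\le99^{-N}$. The covector $\ell$ is nonnegative on $\mathcal K$ and has norm at most $2$. By (\ref{eq_N}) we conclude that $\theta(y_0)>-\gamma h_*/2$. So the jump to $y_0$ is high.

There can thus be no first high jump, and orbits starting at $Q_f$ make no high jumps at all. By minimality, the points on these orbits are dense in $E(\tilde f)$. If $p$ were in $E(\tilde f)$, then so would be $p_{N-1}$. Some orbit from $Q_f$ would come so close to $p_{N-1}$ that a further step with $\omega^*$ would be a high jump. Hence $p\notin E(\tilde f)$.
\qed

\noindent{\sc Proof of Theorem~\ref{thm_box}.}
Suppose that a nonempty $C^\infty$ open set $\mathcal W\subset\mathcal U$ consists of stable random diffeomorphisms. Take $f\in\mathcal W$ and extend it smoothly to a neighborhood of $\M\times\Delta$. The perturbations $\tilde f$ from Proposition~\ref{prop_periodic} extend by the same formula. Put
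\[
\tilde f_a(y;\omega)=\tilde f\big(y;(1+2a)\omega-(a,\dots,a)\big),
\]
which amounts to drawing the noise from $[-a,1+a]^n$. There are $a_0,r_0>0$ with the following properties, for all $\tilde f$ close enough to $f$. The maps $\tilde f_a$, $0\le a\le a_0$, lie in $\mathcal W$, and $\tilde f_{a_0}(y;\Delta)$ contains the $r_0$-neighborhood of $\tilde f(y;\Delta)$ for every $y$. Choose $\tilde f$ and $p$ with $0<\dist(p,E(\tilde f))<r_0$.

Write $E_a=E(\tilde f_a)$. This set is invariant under $\tilde f$, so it contains $E_0$ by Lemma~\ref{lem_unique}. Hence $p\in E_{a_0}$, whereas $p\notin E_0$. By stability and the uniqueness in Lemma~\ref{lem_unique}, $E_a$ depends continuously on $a$. So
\[
\mathcal A=\{a\in[0,a_0]\;|\;p\in E_a\}
\]
is closed. It is also open in $[0,a_0]$. Indeed, let $a\in\mathcal A$, so that $a>0$. By the implicit function theorem, every point in some neighborhood $O$ of $p$ is mapped to $p_1$ by $\tilde f(\cdot;\omega)$ for some $\omega\in[-a/2,a/2]^n$. From $p_1$ the periodic orbit leads back to $p$. For $a'$ near $a$ the set $E_{a'}$ meets $O$, and therefore contains $p$.

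Thus $\mathcal A$ is open and closed in $[0,a_0]$, contains $a_0$, and does not contain $0$. This contradiction proves the theorem.
\qed

\end{document}
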